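\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}{Definition}[section]
\def\cit{{\mathbb C}}
\def\rit{{\mathbb R}}
\def\qit{{\mathbb Q}}
\def\zit{{\mathbb Z}}
\def\hit{{\mathbb H}}
\def\kit{{\mathbb K}}
\def\fit{{\mathbb F}}
\def\qi{{\mathbf i}}
\def\qj{{\mathbf j}}
\def\qk{{\mathbf k}}
\def\p{{\mathfrak p}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\title{Fields of Definition for Symplectic Singularities and their Resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the field of moduli of any symplectic singularity is a totally real number field, and that the singularity is defined over a cyclotomic extension of this field. We also prove that every projective symplectic resolution of a conical symplectic variety, and more generally every projective crepant partial resolution, is defined over a CM field. Every real abelian number field occurs as a field of moduli.
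\end{abstract}

\tableofcontents

\section*{Introduction}

Following A. Beauville \cite{Be}, a normal complex variety $X$ is called {\em symplectic} if its smooth locus carries a symplectic form which extends to a regular 2-form on a resolution. A germ $(X,x)$ of such a variety is a {\em symplectic singularity}. The variety is {\em conical} if it is affine and has a $\cit^*$-action which contracts it to a point and scales the form with positive weight. A {\em symplectic resolution} is the same thing as a crepant resolution.

The classification of these objects is known only inside particular families. B. Fu \cite{Fu} showed that all symplectic resolutions of nilpotent orbit closures are Springer maps $T^*(G/P)\to\overline{\mathcal O}$, and he raised the problem of finding further models. Springer maps are defined over $\qit$, by Chevalley's theory. The other classical examples, the quotients $\cit^{2n}/\Gamma$, are defined over cyclotomic fields, and the character of $\Gamma\subset Sp(2n)$ is totally real. In both cases the explanation uses a group.

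For a general symplectic singularity much less is known. C. Xu and Z. Zhuang \cite{XZ} proved Kaledin's conjecture that it is always conical. Combined with the finiteness theorem of Y. Namikawa \cite{Na2}, this shows that there are only countably many symplectic singularities, so that they are defined over $\overline{\qit}$. We know of no earlier restriction on the number fields which can appear. The aim of this paper is to give one, valid in all dimensions and without any group.

For $\sigma\in\Aut(\cit)$, let $X^\sigma$ be the variety obtained by applying $\sigma$ to the equations of $X$. The {\em field of moduli} $\kit(X,x)$ is the fixed field of the group of all $\sigma$ such that the germs $(X^\sigma,x^\sigma)$ and $(X,x)$ are analytically isomorphic. A {\em CM field} is a totally imaginary quadratic extension of a totally real number field.

\begin{Thm}[Main theorem]\label{main}
(1) For every symplectic singularity $(X,x)$, the field $\kit=\kit(X,x)$ is a totally real number field.

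(2) The germ $(X,x)$ is analytically isomorphic to the vertex of a conical symplectic variety defined over the CM field $\kit(e^{2\pi i/m})$, for some $m\geq 3$.

(3) Let $X$ be a conical symplectic variety, and let $\pi:Y\to X$ be a projective crepant birational morphism with $Y$ normal, for instance a projective symplectic resolution. Then $X$, $Y$ and $\pi$ can be defined over a CM field.
\end{Thm}

Thus neither $\qit(i)$ nor $\qit(\sqrt[3]{2})$ is the field of moduli of a symplectic singularity, and no symplectic resolution of a cone requires $\sqrt[3]{2}$ in its equations. On the other hand all real abelian fields do occur (Proposition \ref{abelian}). The theorem is a constraint on a future classification and not a classification. In particular we do not know whether a non-abelian field can occur.

The proof rests on one observation. If {\em every} symplectic singularity is isomorphic to its complex conjugate, then this applies to all the $X^\sigma$, so the isomorphism class of $X$ is fixed by all the conjugates of complex conjugation in $\Aut(\cit)$. This way of passing from a metric statement to an arithmetic one is modelled on C. Simpson's treatment of rigid local systems \cite{Si}. For resolutions, we show that complex conjugation acts as an algebraically defined involution, and this produces CM fields.

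The isomorphism with the complex conjugate is multiplication by the quaternion $\qj$. For nilpotent orbits the action of the quaternions goes back to P. Kronheimer \cite{Kr} and A. Swann \cite{Sw}. Y. Namikawa and Y. Odaka \cite{NO} constructed it under additional hypotheses and conjectured it in general. Odaka \cite{Od} then showed that the smooth locus is always a hyperk\"ahler cone, so that the action exists infinitesimally. For isolated singularities it integrates because the link is compact (see \cite{LL}). In general one has to prevent the orbits from running into the singular locus, and we do this by an energy estimate. The bibliography of \cite{Od} lists a preprint of Liu on quaternionic structures, which we have not seen and which may overlap with this step. What we claim as new is Theorem \ref{main}. Its proof uses the recent preprints \cite{XZ} and \cite{Od} through Theorems \ref{cone} and \ref{metric} below.

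The paper is arranged as follows.

$\bullet$ Section 1 states the results that we quote and defines the opposite of a divisor class.

$\bullet$ In section 2 we construct an anti-holomorphic automorphism of any symplectic cone and compute its action on divisors.

$\bullet$ In section 3 we prove the main theorem and give examples.

\section{Preliminaries}

Let $(X,x)$ be a symplectic singularity of dimension $2n>0$. Let $v$ be the valuation centered at $x$ which minimizes the normalized volume, scaled to have log discrepancy $2n$. It is unique. Put
$$R=\mathrm{gr}_v\,\mathcal O_{X,x}=\bigoplus_{d\in\rit_{\geq 0}}R_d,\qquad W=\Spec R .$$
We call $W$ the {\em cone of $(X,x)$}. We denote its vertex by $o$ and set $U=W_{reg}\setminus\{o\}$. The graded algebra $R$ depends only on the completion of $\mathcal O_{X,x}$. Since volumes and log discrepancies are defined algebraically, the cone of $(X^\sigma,x^\sigma)$ is $W^\sigma$, with its grading.

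\begin{Thm}[\cite{XZ}, \cite{Od}]\label{cone}
The algebra $R$ is finitely generated, and $W$ is a conical symplectic variety with a symplectic form of degree 2. The germs $(W,o)$ and $(X,x)$ are analytically isomorphic. If $X$ is conical with vertex $x$, then $X\simeq W$ as algebraic varieties.
\end{Thm}

Fix homogeneous generators $f_1,\dots,f_N$ of $R$, of degrees $d_1,\dots,d_N>0$. Let $g_0$ be the Euclidean metric of the resulting embedding $W\subset\cit^N$. Fix also generators $p_1,\dots,p_s$ of the ideal of $W\setminus U$, and put
$$\psi=\log\textstyle\sum_i|p_i|^2 .$$
This function is plurisubharmonic on $W$ and smooth on $U$.

\begin{Thm}[\cite{Od}]\label{metric}
There is a hyperk\"ahler structure $(g,I,J,K)$ on $U$, where $I$ is the given complex structure, and a smooth function $r>0$ on $U$ with the following properties.

(a) The metric $g$ is a cone metric with radius $r$. The field $\rho=r\partial_r$ satisfies $\nabla\rho=\mathrm{id}$ and $\rho f=d\cdot f$ for $f\in R_d$.

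(b) The K\"ahler potential $r^2$ extends to a locally bounded plurisubharmonic function $u$ on $W$. The ratio of $r$ and $\max_i|f_i|^{1/d_i}$ lies between two positive constants.

(c) On $\mathcal A=\{1<r<2\}\subset U$ we have $g\geq c_0\,e^{M_0\psi}g_0$ for some constants $c_0,M_0>0$.
\end{Thm}

Parts (a) and (b) are Corollary 1.3 and Lemma 2.1 of \cite{Od}. Part (c) is the polynomial lower bound for the eigenvalues of the metric obtained in \cite[\S 2.3]{Od}, which builds on \cite{Ng}. By (b), the set $\mathcal A$ is relatively compact in $W$. Since $e^\psi$ is smooth on $\cit^N$, part (c) gives, for $M=1+M_0/2$,
\begin{equation}\label{lip}
|\nabla e^{M\psi}|_g\leq C\quad\text{on }\mathcal A .
\end{equation}

The quaternions $\hit$ act on $TU$, with $\qi,\qj,\qk$ acting as $I,J,K$. For $q\in\hit$ put $\xi_q=q\rho$. Then $\nabla\xi_q=q$, which gives
\begin{equation}\label{fields}
[\xi_p,\xi_q]=\xi_{qp-pq},\qquad \mathcal L_{\xi_p}q=qp-pq,\qquad |\xi_q|=|q|\,r .
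\end{equation}
So the $\xi_q$ generate a local left action of $\hit^*$ on $U$. For imaginary $q$, the field $\xi_q$ is a Killing field and it preserves $r$. The fields $\xi_1$ and $\xi_\qi$ are complete, because their flows multiply $R_d$ by $e^{dt}$ and $e^{idt}$. The other fields are not known to be complete at this stage.

We now turn to divisors. Let $\widetilde W\to W$ be a $\qit$-factorial terminalization \cite{BCHM}. Any two of them are isomorphic in codimension 1, so the space $N(W)=\Cl(\widetilde W)\otimes\qit$ depends only on $W$. For $A\in N(W)$, choose a divisor $D$ representing a positive multiple of $A$ and put
$$Y(A)=\Proj\bigoplus_{m\geq0}H^0(\widetilde W,mD).$$
Every $Y\to W$ as in Theorem \ref{main}(3) is of the form $Y(A)$: take $\widetilde W$ dominating $Y$, and let $A$ be the pull-back of an ample class.

The image in $W$ of an exceptional prime divisor of $\widetilde W$ has codimension 2 (see \cite[\S 1]{Na1}). It is the closure of a symplectic leaf $S$. Along $S$ the variety $W$ is locally $(\cit^2/\Gamma)\times\cit^{2n-2}$ with $\Gamma\subset SL_2$ finite \cite{Ka}, and $\widetilde W$ is the minimal resolution. The exceptional divisors over $S$ correspond to the orbits of the monodromy on the nodes of the Dynkin diagram of $\Gamma$.

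Each Dynkin diagram has an {\em opposition involution}. It is the unique non-trivial symmetry for $A_k$ $(k\geq2)$, $D_{2k+1}$ and $E_6$, and the identity otherwise. It commutes with all symmetries of the diagram, so it induces an involution $E\mapsto E^*$ on the exceptional divisors.

Let $N_{exc}\subset N(W)$ be the span of the exceptional divisors. Let $N_0$ be the space of classes of degree zero on all exceptional curves over the leaves of codimension 2. Since Cartan matrices are invertible, we have
$$N(W)=N_{exc}\oplus N_0,\qquad N_0\simeq\Cl(W)\otimes\qit .$$

\begin{Def}
The {\em opposite} of $A=\sum a_EE+A_0$, where $A_0\in N_0$, is the class $A^*=\sum a_EE^*-A_0$.
\end{Def}

This definition is algebraic, so $(A^\sigma)^*=(A^*)^\sigma$ for every $\sigma\in\Aut(\cit)$.

Finally we need a theorem of Springer. An algebraic extension of $\qit$ which contains all roots of unity has dimension $\leq1$ in the sense of \cite[II.3.3]{Se}. So \cite[III.2.4, Theorem 3 and Corollary 1]{Se} gives the following.

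\begin{Thm}[Springer]\label{springer}
Let $F\subset\overline\qit$ be a field containing all roots of unity. Let $G$ be a linear algebraic group over $F$, and $O$ a homogeneous space of $G$ over $F$. Then there are a $G$-torsor $P$ and an equivariant morphism $P\to O$ over $F$. If $G$ is connected, then $O(F)\neq\emptyset$.
\end{Thm}

\section{Complex conjugation of symplectic cones}

\subsection{An energy estimate}

Put $\psi_L=\max(\psi,-L)$. Gradients and integrals are taken with respect to $g$. If $\psi$ had a pole along a divisor, the energy of $\psi_L$ would grow linearly in $L$. It grows more slowly here, because $W\setminus U$ has codimension at least 2.

\begin{Lem}\label{energy}
We have $\int_{\mathcal A}|\nabla\psi_L|^2=o(L)$ as $L\to\infty$.
\end{Lem}

\begin{proof}
We work on a resolution of $W$ which is an isomorphism over $U$ and on which the ideal $(p_1,\dots,p_s)$ is invertible. There, for a suitable normalization of $d^c$, we have $dd^c\psi=[E]+\beta$. Here $\beta$ is a smooth semipositive form, and $E$ is an effective divisor whose image in $W$ has dimension at most $2n-2$.

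Let $T=(dd^cu)^{2n-1}$ be the Bedford--Taylor product. The function $u$ is locally bounded, and $\psi$ is unbounded only along a divisor. So the product $dd^c\psi\wedge T$ is defined, and it is continuous along decreasing sequences of plurisubharmonic functions in each argument \cite[III, 4.5 and 4.9]{De}.

Locally on $W$, write $u$ as a decreasing limit of restrictions $u_\nu$ of smooth plurisubharmonic functions on the ambient space. The form $(dd^cu_\nu)^{2n-1}$ vanishes on $E$ for dimension reasons. Passing to the limit gives
$$dd^c\psi\wedge T=\beta\wedge T .$$
This measure does not charge $E$, since $u$ is locally bounded.

Let $\chi$ be a smooth convex function with $\chi(t)=0$ for $t\leq-2$, $\chi(t)=t$ for $t\geq2$, and $\chi''>0$ on $[-1,1]$. The smooth plurisubharmonic functions $\psi^t=\chi(\psi+t)-t$ decrease to $\psi$ as $t\to\infty$, and
$$dd^c\psi^t=\chi'(\psi+t)\,\beta+\chi''(\psi+t)\,d\psi\wedge d^c\psi .$$
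Let $\theta\geq0$ be a test function equal to 1 on $\mathcal A$. Both $\int\theta\,dd^c\psi^t\wedge T$ and $\int\theta\,\chi'(\psi+t)\beta\wedge T$ tend to $\int\theta\,\beta\wedge T$. Hence
$$\int\theta\,\chi''(\psi+t)\,d\psi\wedge d^c\psi\wedge T\longrightarrow0 .$$
On $U$, the measure $d\psi\wedge d^c\psi\wedge T$ is a positive constant times $|\nabla\psi|^2\,d\mathrm{vol}_g$. So the integral of $|\nabla\psi|^2$ over $\mathcal A\cap\{|\psi+t|\leq1\}$ is finite and tends to 0. Since $\psi$ is bounded above on $\mathcal A$, summing over the integers $t\leq L$ proves the lemma.
\end{proof}

Let $\p=\rit\qj\oplus\rit\qk$. For $a\in\p$, let $\phi_a:U_a\to U$ be the time-one flow of $\xi_a$, on its open domain of definition $U_a$. It is injective, and it preserves $r$ and the volume. We call a point $y\in U$ {\em good} if it lies in $U_a$ for all $a\in\p$.

\begin{Prop}\label{good}
Almost every point of $U$ is good.
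\end{Prop}

\begin{proof}
By dilation it is enough to consider points of $\mathcal A$. For $y\in\mathcal A$, the set $\{a\in\p: y\in U_a\}$ is open and star-shaped. Let $\delta(y)$ be the radius of the largest open disc around 0 that it contains. On this disc, the differential of $a\mapsto\phi_a(y)$ sends $b$ to $\xi_{b'}$, where $b'=\int_0^1e^{ta}be^{-ta}dt$. By (\ref{fields}) it has norm at most 2.

Suppose that $\delta=\delta(y)$ is finite. Choose $a_0$ with $|a_0|=\delta$ and $y\notin U_{a_0}$, and put $\varphi(a)=\psi(\phi_a(y))$ for $|a|<\delta$. The trajectory $\phi_{ta_0}(y)$, $0\leq t<1$, leaves every compact subset of $U$, while $r$ is constant on it. So $\varphi(ta_0)\to-\infty$ as $t\to1$. By (\ref{lip}) the function $e^{M\varphi}$ is Lipschitz on the disc. Hence
$$e^{M\varphi(a)}\leq C_1|a-a_0| .$$

Let $e$ be a unit vector making an angle at most $\pi/4$ with $-a_0$. The segment $a_0+te$, $0<t\leq\delta$, lies in the disc. At $t=\delta$ we have $\varphi\geq-C_2$, uniformly in $e$. At $t_L=e^{-ML}/C_1$ we have $\varphi\leq-L$. Put $\varphi_L=\max(\varphi,-L)$. For large $L$, the Cauchy--Schwarz inequality gives
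$$(L-C_2)^2\leq\log(\delta/t_L)\int_{t_L}^{\delta}|\nabla\varphi_L|^2(a_0+te)\,t\,dt .$$
Here $\log(\delta/t_L)=ML+O(1)$. We integrate over $e$ and use $|\nabla\varphi_L|\leq2|\nabla\psi_L|$. This gives
\begin{equation}\label{lower}
\liminf_{L\to\infty}\ \frac1L\int_{|a|<\delta(y)}|\nabla\psi_L|^2(\phi_a(y))\,da\ \geq\ \frac{\pi}{8M}.
\end{equation}

Now fix $\lambda>0$ and let $B=\{y\in\mathcal A:\delta(y)\leq\lambda\}$, which is closed in $\mathcal A$. Each $\phi_a$ maps $\mathcal A\cap U_a$ injectively into $\mathcal A$ and preserves the volume. So
$$\int_B\int_{|a|<\delta(y)}|\nabla\psi_L|^2(\phi_a(y))\,da\,dy\ \leq\ \pi\lambda^2\int_{\mathcal A}|\nabla\psi_L|^2=o(L)$$
by Lemma \ref{energy}. Fatou's lemma and (\ref{lower}) show that $B$ has measure zero. This holds for every $\lambda$.
\end{proof}

\subsection{Multiplication by quaternions}

We identify $\hit$ with $\cit^2$ by writing $h=z+w\qj$. The complex structure is then left multiplication by $\qi$. For $y\in U$ and $h$ close to 1, let $h\cdot y$ denote the local action. The differential of $h\mapsto h\cdot y$ sends the tangent vector $qh$ to $\xi_q$. Since $\xi_{\qi q}=I\xi_q$, this map is holomorphic.

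\begin{Prop}\label{poly}
We have $R_d=0$ unless $d$ is an integer. For every $y\in U$, the germ $h\mapsto h\cdot y$ extends to a $\cit^*$-equivariant morphism $\cit^2\to W$, whose coefficients are smooth functions of $y$. For $a\in\p$ with $|a|\leq\pi/2$ and $y\in U_a$, we have $e^a\cdot y=\phi_a(y)$.
\end{Prop}

\begin{proof}
For $\zeta\in\cit$ write $1+\zeta\qj=\sqrt{1+|\zeta|^2}\;e^{a(\zeta)}$, with $a(\zeta)\in\p$ and $|a(\zeta)|<\pi/2$. Let $y$ be good, and let $\gamma(\zeta)$ be the dilation of $\phi_{a(\zeta)}(y)$ by the factor $\sqrt{1+|\zeta|^2}$. The differential of $\gamma$ sends $\eta\in\cit$ to $\xi_q$, where $q=\eta\qj(1+\zeta\qj)^{-1}$. So $\gamma:\cit\to U$ is holomorphic, and
$$r(\gamma(\zeta))=\sqrt{1+|\zeta|^2}\;r(y).$$

Let $f\in R_d$. Then $|f|\leq Cr^d$ by Theorem \ref{metric}(b). By Liouville's theorem, $f\circ\gamma$ is a polynomial of degree at most $d$. Letting $\zeta\to+\infty$ along the real axis, we get
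$$f(\phi_{\pi\qj/2}(y))=\lim\zeta^{-d}f(\gamma(\zeta)).$$
If $d\notin\zit$, this limit is zero. By Proposition \ref{good}, the function $f$ then vanishes on a set of positive measure, so $f=0$.

For any $y\in U$ and $f\in R_d$, expand $f((1+\zeta\qj)\cdot y)=\sum_mf^{(m)}(y)\zeta^m$ near $\zeta=0$. The functions $f^{(m)}$ are obtained by applying polynomials in the $\xi_q$ to $f$, so they are smooth. For $m>d$ they vanish at the good points, hence everywhere. So near $h=1$ we have
\begin{equation}\label{formula}
f((z+w\qj)\cdot y)=\sum_{m=0}^df^{(m)}(y)\,z^{d-m}w^m .
\end{equation}
The right-hand side defines a graded homomorphism $R\to\cit[z,w]$, which is the required morphism. The last assertion holds by construction when $y$ is good and $|a|<\pi/2$. It follows in general by continuity.
\end{proof}

From now on $h\cdot y\in W$ is defined by (\ref{formula}), for all $h\in\hit$ and $y\in U$.

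\begin{Prop}\label{stay}
Let $h$ be a unit quaternion. The map $\mu_h:y\mapsto h\cdot y$ is holomorphic from $(U,h^{-1}Ih)$ to $W$. It is a local isomorphism, and its image lies in $U$.
\end{Prop}

\begin{proof}
Write $h=e^{\qi t}e^a$ with $a\in\p$ and $|a|\leq\pi/2$. On $U_a$ the map $\mu_h$ is $\phi_a$ followed by the action of $e^{it}\in\cit^*$. So on $U_a$ it is injective and preserves $r$. By (\ref{fields}) it pulls back $I$ to $h^{-1}Ih$. The open set $U_a$ has full measure. By continuity, $\mu_h$ is holomorphic on all of $(U,h^{-1}Ih)$, and by Theorem \ref{metric}(b) it avoids $o$.

The functions $u\circ\mu_h$ and $r^2$ are plurisubharmonic on $(U,h^{-1}Ih)$ and agree almost everywhere. Hence they agree everywhere. The Hessian of $r^2$ is $2g$, so $r^2$ is strictly plurisubharmonic and cannot be constant on an analytic set of positive dimension. Therefore the fibres of $\mu_h$ are discrete.

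Since $W$ is normal, $\mu_h$ is locally a finite branched covering of an open subset of $W$. Its degree is 1, because it is injective outside a set of measure zero. By normality again it is a local isomorphism. So its image consists of smooth points.
\end{proof}

\begin{Thm}\label{conj}
The map $\mu_\qj$ extends to an anti-holomorphic automorphism $j$ of $W$, given by an antilinear graded automorphism of $R$. The restriction $j:U\to U$ is homotopic to the identity.
\end{Thm}

\begin{proof}
Since $\qj^{-1}\qi\qj=-\qi$, the map $\mu_\qj$ is anti-holomorphic. For $f\in R_d$, the function $\overline{f\circ\mu_\qj}$ is holomorphic on $U$ and homogeneous of degree $d$. It extends to $W$ by normality, and so it lies in $R_d$. We obtain an antilinear graded endomorphism of the ring $R$. It is injective because $\mu_\qj$ is open, and then bijective because each $R_d$ has finite dimension. By Proposition \ref{stay}, a path of unit quaternions from 1 to $\qj$ gives the homotopy.
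\end{proof}

\subsection{The action on divisors}

The automorphism $j$ permutes the prime divisors of $W$, and also the exceptional divisors of discrepancy zero. So it acts on $N(W)$, and it preserves $N_{exc}$ and $N_0$.

\begin{Lem}\label{class}
The map $c_1:\Cl(W)\to H^2(U,\zit)$ is injective, and $j$ acts on $\Cl(W)$ by $-1$.
\end{Lem}

\begin{proof}
The quotient $Z=(W\setminus\{o\})/\cit^*$ underlies a log Fano pair \cite[Lemma 2.1]{Na2}, so it is rationally connected \cite{Zh}. A smooth compactification $\overline U$ of $U$ is birational to $Z\times\mathbb P^1$. So $c_1$ is injective on its Picard group. The kernel of $H^2(\overline U,\zit)\to H^2(U,\zit)$ is generated by the boundary divisors. This proves the first assertion.

Let $D$ be a prime divisor of $U$. Since $j$ reverses the orientation of its normal bundle, we have $j^*c_1(j(D))=-c_1(D)$. But $j^*$ is the identity on $H^2(U,\zit)$ by Theorem \ref{conj}. So $j(D)$ is linearly equivalent to $-D$.
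\end{proof}

\begin{Lem}\label{leaf}
Let $S$ be a leaf of codimension 2 and $y_0$ a general point of $S$. Then $h\cdot y$ has a limit $h\cdot y_0$ as $y\to y_0$, uniformly for $|h|=1$. There is a path $h_t$ of unit quaternions from 1 to $\qj$ such that $h_t\cdot y_0\in S$ for all $t$.
\end{Lem}

\begin{proof}
If $n=1$, then $S=\{o\}$ and the lemma follows from Theorem \ref{metric}(b). Let $n\geq2$. A non-trivial pseudo-reflection of $\cit^{2n}$ cannot multiply a symplectic form by a scalar. So the effective quotient of $\cit^*$ acts freely on $W$ in codimension 1. Thus $Z$ is a klt Fano variety, and $dd^c\log r$ is a K\"ahler--Einstein current on $Z$ with bounded potentials. By a theorem of Li and Tian \cite{LT}, such a current is a smooth orbifold metric outside a subset of codimension at least 3.

Let $V\to V/\Gamma\subset W$ be an orbifold chart at $y_0$. The Euler field lifts to $V$ without zeros, and a hypersurface transversal to it is an orbifold chart for $Z$. So $r$ and $g$ extend smoothly to $V$. The parallel tensors $J,K$ extend too, and hence so do the fields $\xi_q$ and the functions $f^{(m)}$. Formula (\ref{formula}) now gives the first assertion.

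The extended fields are $\Gamma$-invariant, so they are tangent to the fixed locus of $\Gamma$. Hence $h\cdot y_0\in S$ for $h$ near 1. The morphism $h\mapsto h\cdot y_0$ therefore maps $\cit^2$ into $\overline S$, and the inverse image of $\overline S\setminus S$ is $\{0\}$ or a finite union of complex lines. The point $\qj\cdot y_0=j(y_0)$ lies in $\overline S$ and on a leaf of codimension 2, so it lies in $S$. We can thus join 1 to $\qj$ in the unit sphere while avoiding these lines.
\end{proof}

\begin{Lem}\label{exc}
For every exceptional divisor $E$ we have $j(E)=E^*$.
\end{Lem}

\begin{proof}
Attach to each exceptional curve in the minimal resolution of $\cit^2/\Gamma$ the class of a small positive loop around it. This is a bijection between the curves and the non-trivial conjugacy classes of $\Gamma$ (see \cite{IR}, \cite{Br}).

Under this bijection, inversion of classes is the opposition involution. Indeed, take $\Gamma\subset SU(2)$. The quaternionic structure of $\cit^2$ commutes with $\Gamma$ and is anti-holomorphic, so it induces a symmetry of the diagram which inverts the classes. This symmetry is non-trivial exactly when $\Gamma$ has a non-real class, that is, for $A_k$ $(k\geq2)$, $D_{2k+1}$ and $E_6$.

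Let $E$ lie over $S$, and take $y_0$ and $h_t$ as in Lemma \ref{leaf}. Let $\ell\subset U$ be a positive loop around $E$, very close to $y_0$. By Proposition \ref{stay} and Lemma \ref{leaf}, the loop $h_t\cdot\ell$ stays in $U$ and close to the point $h_t\cdot y_0\in S$. So the class of $j(\ell)$ in the local fundamental group at $j(y_0)$ is obtained from the class of $\ell$ by transport along a path in $S$. On the other hand $j$ is anti-holomorphic, so $j(\ell)$ is a {\em negative} loop around $j(E)$. Hence, up to monodromy, the class attached to $j(E)$ is the inverse of the class attached to $E$.
\end{proof}

Let $c\in\Aut(\cit)$ be complex conjugation. By an isomorphism of pairs $(W,A)$ we mean a graded isomorphism of the cones which matches the two classes. Theorem \ref{conj} and Lemmas \ref{class} and \ref{exc} give the following.

\begin{Cor}\label{opp}
For the cone $W$ of any symplectic singularity and any $A\in N(W)$, we have $(W,A)^c\simeq(W,A^*)$.
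\end{Cor}

\section{Fields of definition}

\subsection{Singularities}

We prove parts (1) and (2) of the main theorem. By Theorem \ref{cone} and the remarks before it, the germs $(X^\sigma,x^\sigma)$ and $(X,x)$ are isomorphic if and only if $W^\sigma\simeq W$ as graded varieties.

\begin{Lem}\label{allconj}
Let $c'\in\Aut(\cit)$ be conjugate to $c$. Then $(W,A)^{c'}\simeq(W,A^*)$ for all $A\in N(W)$. In particular $W^{c'}\simeq W$.
\end{Lem}

\begin{proof}
Write $c'=\sigma^{-1}c\sigma$. The variety $W^\sigma$ is the cone of the symplectic singularity $(X^\sigma,x^\sigma)$. By Corollary \ref{opp},
$$(W^\sigma,A^\sigma)^c\simeq(W^\sigma,(A^\sigma)^*)=(W,A^*)^\sigma .$$
Now apply $\sigma^{-1}$.
\end{proof}

Choose a minimal graded presentation $R=\cit[t_1,\dots,t_N]/\mathcal I$. The degrees of the $t_i$ are positive integers, by Proposition \ref{poly}. Let $H$ be the group of graded automorphisms of the polynomial ring. It is an extension of a product of general linear groups by a unipotent group, so it is a connected linear algebraic group defined over $\qit$.

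Suppose that $\mathcal I$ is generated in degrees at most $e$. Its graded pieces of degree at most $e$ define a point in a product of Grassmannians. Let $O$ be the $H$-orbit of this point. Two minimal presentations of the same graded algebra differ by an element of $H$. Hence
$$W^\sigma\simeq W\iff\sigma(O)=O\iff\sigma(\overline O)=\overline O,$$
where the second equivalence holds because $O$ is the only open orbit in $\overline O$.

Let $\kit$ be the smallest field of definition of the closed subvariety $\overline O$. It is finitely generated over $\qit$, and $\sigma(\overline O)=\overline O$ if and only if $\sigma$ is the identity on $\kit$. So $\kit=\kit(X,x)$.

Let $\alpha\in\kit$. By Lemma \ref{allconj} we have $\sigma^{-1}c\sigma(\alpha)=\alpha$ for all $\sigma$. This means that $\sigma(\alpha)$ is real for all $\sigma\in\Aut(\cit)$. Any transcendental number can be sent to a non-real number by an automorphism of $\cit$. So $\alpha$ is algebraic, and all its conjugates are real. Since $\kit$ is finitely generated, it is a totally real number field. This proves (1).

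The orbit $O$ is a homogeneous space of $H$ defined over $\kit$. By Theorem \ref{springer}, it has a point over the field obtained by adjoining all roots of unity to $\kit$. So it has a point over $\kit(e^{2\pi i/m})$ for some $m\geq3$, and this point gives a graded model of $W$. The closed 2-forms of degree 2 on $U$ form a finite-dimensional vector space defined over the same field. The non-degenerate ones form a non-empty Zariski open subset of it. So the model also carries a symplectic form of degree 2. This proves (2).

\subsection{Resolutions}

We prove part (3). By Theorem \ref{cone} we may assume that $X=W$ and $Y=Y(A)$ for some $A\in N(W)$.

Let $F\subset\overline\qit$ be the union of all CM fields. It is the subfield of $\overline\qit$ on which all the conjugates of $c$ agree, and it contains all roots of unity. It is enough to define $Y\to W$ over $F$. By part (2), the cone $W$ has a graded model $W_0$ over $F$. Let $G$ be its group of graded automorphisms, which is a linear algebraic group over $F$.

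\begin{Lem}
The class $A$ is defined over $\overline\qit$. Its orbit $G\cdot A\subset N(W)$ is finite and stable under $\mathrm{Gal}(\overline\qit/F)$.
\end{Lem}

\begin{proof}
The finitely many exceptional divisors are defined over $\overline\qit$. So is every element of $\Cl(W)$, because the Picard scheme of $\overline U$ is discrete (see the proof of Lemma \ref{class}). The identity component of $G$ fixes each exceptional divisor and acts trivially on $H^2(U,\zit)$. By Lemma \ref{class} it acts trivially on $N(W)$, so the orbit is finite.

Let $\Sigma$ be the group of all $\sigma\in\Aut(\cit)$ with $(W,A)^\sigma\simeq(W,A)$. The pair $(W,A)$ is defined over a number field. By Galois theory, $\Sigma=\Aut(\cit/F_1)$ for some number field $F_1$.

Let $c'$ be conjugate to $c$. Applying Lemma \ref{allconj} twice and using $A^{**}=A$, we get $cc'\in\Sigma$. So $c$ and $c'$ agree on $F_1$, and hence $F_1\subset F$. Thus for $\sigma\in\mathrm{Gal}(\overline\qit/F)$ we have $(W,\sigma(A))\simeq(W,A)$, which says that $\sigma(A)\in G\cdot A$.
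\end{proof}

So $G\cdot A$ is a finite homogeneous space of $G$ over $F$. Theorem \ref{springer} provides a torsor $P$ and an equivariant map $P\to G\cdot A$. A point of $P(\overline\qit)$ over $A$ gives a cocycle $(g_\sigma)$ with values in $G(\overline\qit)$ such that
$$g_\sigma\,\sigma(A)=A\quad\text{for all }\sigma\in\mathrm{Gal}(\overline\qit/F).$$
Twisting $W_0$ by this cocycle, we obtain a model $W_1$ of $W$ over $F$ for which the class $A$ is Galois invariant.

Take a divisor over $\overline\qit$ which represents a positive multiple of $A$, and let $D$ be the sum of its finitely many Galois conjugates. We regard $D$ as a formal sum of divisorial valuations of $\overline\qit(W_1)$. It is Galois invariant, and it still represents a positive multiple of $A$. The subspaces
$$H^0(\widetilde W,mD)=\{f:\mathrm{div}(f)+mD\geq0\}\subset\overline\qit(W_1)$$
are then Galois stable. Their direct sum descends to a finitely generated graded algebra over $F[W_1]$. Its $\Proj$ is a model of $Y\to W$ over $F$. This completes the proof of the main theorem. \qed

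\subsection{Examples}

The field of moduli need not be $\qit$, even for quotient singularities.

\begin{Prop}\label{abelian}
Every real abelian number field is the field of moduli of a symplectic singularity.
\end{Prop}

\begin{proof}
By the Kronecker--Weber theorem, such a field is the subfield of some $\qit(e^{2\pi i/m})$, $m\geq3$, fixed by a subgroup $\Delta\subset(\zit/m\zit)^*$ which contains $-1$. Choose a prime $p\equiv1\pmod m$ and let $\Gamma=\fit_p\rtimes\fit_p^*$. Let $P$ be the faithful irreducible representation of $\Gamma$ of dimension $p-1$, and let $\chi$ be a character of order $m$. Put
$$V_0=P\oplus\bigoplus_{a\in\Delta}\chi^a,\qquad V=V_0\oplus V_0^* .$$
Then $V/\Gamma$ is a symplectic variety \cite{Be}.

Since $\Gamma$ contains no pseudo-reflection, Prill's theorem \cite{Pr} applies. It shows that $V^\sigma/\Gamma$ and $V/\Gamma$ have isomorphic germs at 0 if and only if the representations $V^\sigma$ and $V$ differ by an automorphism of $\Gamma$. The representation $P$ is the only irreducible one of dimension greater than 1. Every automorphism of $\Gamma$ acts trivially on the quotient $\fit_p^*=\Aut(\fit_p)$, so it fixes $\chi$. The condition is therefore that $\sigma$ preserves the set $\{\chi^a:a\in\Delta\}$. This says that the image of $\sigma$ in $(\zit/m\zit)^*$ lies in $\Delta$.
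\end{proof}

The symplectic form is essential in Theorem \ref{main}. With the same notation, $(P^{\oplus2}\oplus\chi^{\oplus m})/\Gamma$ is a Gorenstein canonical singularity. The argument above shows that its field of moduli is the imaginary field $\qit(e^{2\pi i/m})$.

So the field generated by the moduli of all symplectic singularities contains the maximal real abelian extension of $\qit$, and it is contained in the field of all totally real numbers. We cannot say where it lies between the two.

\end{document}
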